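\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\DeclareMathOperator\forb{forb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{A short proof for an intermediate case of multivalued forbidden configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\forb(m,r,M)$ be the largest number of distinct columns in an $m$-rowed matrix over $\{0,1,\dots,r-1\}$ that has no row and column permutation of $M=\left[\begin{smallmatrix}0&1\\0&1\\1&0\end{smallmatrix}\right]$ as a submatrix. Peaslee, Sali and Yan bounded this number from both sides by means of an optimisation problem in which one edge is chosen from every triangle of a complete graph. We give a short proof of their theorem. The upper bound is a direct count after down-shifting, and the lower bound is an explicit list of columns. By a separate argument we also show that their two bounds are equal for every $r\geq3$, which they conjectured for $r=3$.
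\end{abstract}

\section{Introduction}
An \emph{$r$-matrix} has its entries in $\{0,1,\dots,r-1\}$, and it is \emph{simple} if no column is repeated. We identify a simple matrix $A$ with its set of columns, so that $|A|$ counts columns. We say that $A$ \emph{avoids} $F$ if no submatrix of $A$ can be turned into $F$ by permuting rows and columns. The \emph{forbidden number} $\forb(m,r,F)$ is the maximum of $|A|$ over the simple $m$-rowed $r$-matrices avoiding $F$.

For $r=2$, forbidden numbers of $(0,1)$-matrices grow at most polynomially in $m$, by the Sauer--Shelah lemma; see the survey \cite{survey}. For $r\geq3$ they grow exponentially, an instance of a dichotomy due to F\"uredi and Sali \cite{FS}. Dillon and Sali \cite{DS} computed many of these exponential forbidden numbers. The one simple $3\times2$ configuration that they left open is
\[
M=\begin{bmatrix}0&1\\0&1\\1&0\end{bmatrix}.
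\]
Peaslee, Sali and Yan \cite{PSY} approached it through the following objects.

\begin{definition}[\cite{PSY}]
A \emph{triangular choice multigraph (TCM)} $\mathcal G$ on a finite set $V$ is formed by choosing one of the edges $xy,xz,yz$ in every triple $xyz$ of $V$. We regard these choices as part of $\mathcal G$. Write $N_{xy}$ for the set of $z\in V\setminus\{x,y\}$ such that $xy$ is chosen in $xyz$, and $m_{xy}=|N_{xy}|$ for the multiplicity of $xy$.

A TCM is \emph{2-recursive} if $|V|\leq1$, or if $V$ splits into non-empty parts $V_1,V_2$ such that
\begin{itemize}
\item in each triple meeting both parts, the edge lying inside a part is chosen, and
\item the choices within each part form a 2-recursive TCM.
\end{itemize}
Put $w(\mathcal G,\alpha)=\sum_{xy}\alpha^{m_{xy}}$, summed over all unordered pairs of vertices. Let $H(m,\alpha)$ be the maximum of $w(\mathcal G,\alpha)$ over all TCMs on $[m]$, and let $H_2(m,\alpha)$ be the maximum over the 2-recursive ones.
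\end{definition}

Our purpose is to give a short proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.5]{PSY}}]\label{main}
Let $m\geq0$, $r\geq3$ and $\alpha=\frac{r-1}{r-2}$. Then
\[
(r-2)^{m-2}H_2(m,\alpha)\leq\forb(m,r,M)-(r-1)^m-m(r-1)^{m-1}\leq(r-2)^{m-2}H(m,\alpha).
\]
\end{thm}

The proof in \cite{PSY}, the only earlier one we know, records which $(0,1)$-vectors are missing from each triple of rows, and turns this into a digraph of implications on every subset of the rows. Some triples yield no implications. Handling them takes a closure operation, a decomposition into blocks, and two rounds of case analysis.

We use only the fact that each triple of rows carries at most \emph{five} $(0,1)$-vectors. Unlike avoiding $M$, this property is preserved by the down-shifting of Alon \cite{Alon} and Frankl \cite{Frankl}. After shifting, no column has more than two 1's, and both the TCM and the upper bound can be read off the matrix. For the lower bound we keep the construction of \cite{PSY}, but we list its columns directly, so no digraphs are needed there either.

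Independently of this proof, we show that there is no gap between the two bounds.

\begin{thm}\label{equal}
For all $m\geq0$ and $\alpha>1$ we have $H(m,\alpha)=H_2(m,\alpha)$. Hence both inequalities in Theorem \ref{main} are equalities.
\end{thm}

For $\alpha\geq2$ this was conjectured in \cite[Conjectures 1.10 and 6.3]{PSY}. It leads quickly to numerical bounds. Let $\lambda(\alpha)=\sum_{j\geq1}2^{j-1}\alpha^{-2^j}$.

\begin{thm}\label{numerical}
\leavevmode
\begin{enumerate}
\item[(i)] If $\alpha\geq2$, then $H(m,\alpha)\leq\frac12\lambda(\alpha)m\alpha^m$ for all $m\geq0$.
\item[(ii)] If $r\geq3$, then $\forb(m,r,M)\leq(r-1)^m+(1+\lambda(2))m(r-1)^{m-1}$ for all $m\geq0$.
\item[(iii)] If $\alpha>1$, then $H_2(m,\alpha)\geq\frac12(\lambda(\alpha)-o(1))m\alpha^m$ as $m\to\infty$.
\end{enumerate}
In particular, $\forb(m,3,M)=(1+\lambda(2)+o(1))m2^{m-1}$.
\end{thm}

Part (ii) and the case $\alpha=2$ of part (i) replace the constant $83/192\approx0.4323$ of \cite[Theorems 1.6 and 1.7]{PSY} by $\lambda(2)\approx0.3907$. Part (iii) is \cite[Theorem 1.8]{PSY}, and the asymptotic value of $H_2(m,2)$ was found in \cite[Theorem 1.9]{PSY}.

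Sections \ref{prelim} and \ref{mainproof} contain the whole proof of Theorem \ref{main}. Theorem \ref{equal} is proved in Section \ref{equalproof} and Theorem \ref{numerical} in Section \ref{bounds}. Section \ref{closing} discusses what remains open.

\section{Preliminaries}\label{prelim}
We first restate what it means to avoid $M$, and then prove the one lemma needed for Theorem \ref{main}.

\subsection{Patterns}
A \emph{pattern} of $A$ on a set $T$ of rows is a vector in $\{0,1\}^T$ that equals $c|_T$ for some column $c\in A$. Restrictions with an entry greater than 1 do not count as patterns. Permuting the rows of $M$ produces the three pairs of columns
\begin{equation}\label{pairs}
\{100,011\},\qquad\{010,101\},\qquad\{001,110\}.
\end{equation}
So, as observed in \cite{PSY}, $A$ avoids $M$ if and only if no triple of rows carries both patterns of one of these pairs. In that case every triple carries at most $8-3=5$ patterns.

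\subsection{Shifting}
Call a simple $r$-matrix \emph{down-closed} if changing a 1 to a 0 in any of its columns gives another of its columns. The next lemma is the standard argument of \cite{Alon,Frankl}, applied to the symbols 0 and 1 only.

\begin{lemma}\label{shift}
For every simple $r$-matrix $A$ there is a down-closed $r$-matrix $B$ on the same rows such that $|B|=|A|$ and, on every set of rows, $B$ has at most as many patterns as $A$.
\end{lemma}
\begin{proof}
Fix a row $i$. For a column $c$ with $c_i=1$, let $c^-$ be the result of changing this entry to 0. To \emph{shift} $A$ in row $i$, replace each such $c\in A$ by $c^-$, unless $c^-$ is already in $A$. This preserves the number of distinct columns.

Suppose that the shift creates a new pattern $p$ on a set $T$. Then $i\in T$, $p_i=0$, and the vector $p^+$ obtained by changing $p_i$ to 1 was a pattern of $A$. Every $c\in A$ with $c|_T=p^+$ is replaced, because $c^-|_T=p$ shows that $c^-\notin A$. All new columns have a 0 in row $i$, so the pattern $p^+$ is lost. Since $p\mapsto p^+$ is injective, the number of patterns on $T$ does not increase.

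As long as the matrix is not down-closed, some shift reduces its total number of 1's. Repeated shifting therefore ends with the required $B$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}
Fix $r\geq3$ and $\alpha=\frac{r-1}{r-2}$. For a TCM $\mathcal G$ on $[m]$, put
\[
S(\mathcal G)=(r-1)^m+m(r-1)^{m-1}+\sum_{xy}(r-1)^{m_{xy}}(r-2)^{m-2-m_{xy}}.
\]
The last sum equals $(r-2)^{m-2}w(\mathcal G,\alpha)$. Hence we must show that every simple matrix avoiding $M$ has at most $S(\mathcal G)$ columns for some TCM $\mathcal G$, and that $S(\mathcal G)$ columns can be achieved whenever $\mathcal G$ is 2-recursive.

\subsection{From a matrix to a multigraph}
\begin{proof}[Proof of the upper bound]
Let $A$ be a simple $m$-rowed $r$-matrix avoiding $M$. By Lemma \ref{shift}, there is a down-closed $B$ with $|B|=|A|$ and at most five patterns on each triple of rows.

On any triple, $B$ has at most one pattern with exactly two 1's. Indeed, two of them, say $110$ and $101$, would force $100,010,001,000$ as well, making six. For the same reason $111$ is never a pattern, so every column of $B$ has at most two 1's. Define $\mathcal G$ by choosing $xy$ in the triple $xyz$ if some $c\in B$ has $c_x=c_y=1$ and $c_z=0$. We have just seen that at most one edge of the triple qualifies. If none does, choose arbitrarily.

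At most $(r-1)^m+m(r-1)^{m-1}$ columns have fewer than two 1's. A column of $B$ whose 1's are in rows $x$ and $y$ can have a 0 in row $z$ only if $z\in N_{xy}$, so there are at most $(r-1)^{m_{xy}}(r-2)^{m-2-m_{xy}}$ such columns. Thus $|A|=|B|\leq S(\mathcal G)$.
\end{proof}

\subsection{From a multigraph to a matrix}
Following \cite{DS,PSY2}, a \emph{mark} of a column $c$ is a pair of rows $i<j$ with $c_i=0$ and $c_j=1$.

\begin{proof}[Proof of the lower bound]
Let $\mathcal G$ be a 2-recursive TCM on $[m]$. Relabel the vertices so that $V_1$ precedes $V_2$ at every split. Then in a triple $i<j<k$ the edge $ik$ is never chosen, since the first split that divides the triple separates $i$ from $k$. In other words, no element of $N_{xy}$ lies between $x$ and $y$.

Let $A_0$ be the set of columns with no mark. Of these, $(r-1)^m$ contain no 0, and $(r-1)^{m-1}$ have their first 0 in any given row. For $x<y$, let $A_{xy}$ be the set of columns $c$ with $c_x=0$, $c_y=1$ and, for $z\neq x,y$,
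\[
\begin{cases}
c_z\neq0&\text{if }z\in N_{xy}\text{ and }z<x,\\
c_z\neq1&\text{if }z\in N_{xy}\text{ and }z>y,\\
c_z\geq2&\text{if }z\notin N_{xy}.
\end{cases}
\]
There are $(r-1)^{m_{xy}}(r-2)^{m-2-m_{xy}}$ such columns, and each has $(x,y)$ as its only mark. So $A_0$ and the sets $A_{xy}$ are pairwise disjoint, and their union $A$ has $S(\mathcal G)$ columns.

Consider rows $i<j<k$ of $A$. The patterns $011$ and $001$ do not occur, as each needs two marks. The pattern $010$ can only come from $A_{ij}$ with $k\in N_{ij}$, and $101$ only from $A_{jk}$ with $i\in N_{jk}$. Only one edge of $ijk$ is chosen, so these two do not both occur. By \eqref{pairs}, $A$ avoids $M$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{equal}}\label{equalproof}
The plan is to merge two vertices and apply induction, so we pass to a weighted problem. Let $q=1/\alpha\in(0,1)$ and give each $x\in V$ a \emph{size} $a_x>0$. For a TCM $\mathcal G$ on $V$, put
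\[
u_{xy}=\sum_{z\in V\setminus N_{xy}}a_z,\qquad W_{xy}=a_xa_yq^{u_{xy}},\qquad W(\mathcal G)=\sum_{xy}W_{xy}.
\]
Note that $a_x$ and $a_y$ are counted in $u_{xy}$. If $V=[m]$ and all sizes are 1, then $W(\mathcal G)=\alpha^{-m}w(\mathcal G,\alpha)$.

\subsection{Closed pairs}
As in \cite{PSY}, a pair is \emph{closed} if it is chosen in every triple containing it. We find one by changing a single choice, a move used for the unweighted problem in \cite[Section 4.2]{PSY}.

\begin{lemma}\label{closed}
If $|V|\geq2$ and $\mathcal G$ maximises $W$ for the given sizes, then $\mathcal G$ has a closed pair.
\end{lemma}
\begin{proof}
Let $\phi_{xy}=W_{xy}/\big((1-q^{a_x})(1-q^{a_y})\big)$. Suppose that $xy$ is chosen in $xyz$. Choosing $xz$ instead would raise $u_{xy}$ by $a_z$, lower $u_{xz}$ by $a_y$, and affect no other pair. By maximality,
\[
W_{xy}(1-q^{a_z})\geq W_{xz}(q^{-a_y}-1)>W_{xz}(1-q^{a_y}).
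\]
Dividing by $(1-q^{a_x})(1-q^{a_y})(1-q^{a_z})$ gives $\phi_{xy}>\phi_{xz}$, and by symmetry $\phi_{xy}>\phi_{yz}$. So in every triple the chosen edge has strictly the largest value of $\phi$. A pair that maximises $\phi$ is therefore closed.
\end{proof}

\subsection{Merging a closed pair}
The next step is a symmetrisation in the spirit of Zykov \cite{Zykov}. Given a pair $xy$, form $V'$ from $V$ by replacing $x$ and $y$ with one vertex $v$ of size $a_v=a_x+a_y$. Let $\mathcal G^x$ be the TCM on $V'$ obtained from $\mathcal G$ by discarding $y$ and all triples containing it, and renaming $x$ as $v$. Define $\mathcal G^y$ symmetrically.

\begin{lemma}\label{merge}
Suppose that $xy$ is closed in $\mathcal G$, and let $s=a_x/a_v$ and $t=a_y/a_v$. Then
\[
W(\mathcal G)\leq a_xa_yq^{a_v}+sW(\mathcal G^x)+tW(\mathcal G^y),
\]
with equality if $\mathcal G^x=\mathcal G^y$.
\end{lemma}
\begin{proof}
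Superscripts indicate quantities computed in $\mathcal G^x$ or $\mathcal G^y$. Since $xy$ is closed, $W_{xy}=a_xa_yq^{a_v}$. For $z\neq x,y$ we have $y\notin N_{xz}$, so $u_{xz}=u^x_{vz}$, and likewise $u_{yz}=u^y_{vz}$. Hence
\[
W_{xz}+W_{yz}=sW^x_{vz}+tW^y_{vz}.
\]
For a pair $e$ disjoint from $xy$, we have $u_e=su^x_e+tu^y_e$, because $a_x=sa_v$, $a_y=ta_v$ and $s+t=1$. Convexity of $u\mapsto q^u$ gives $W_e\leq sW^x_e+tW^y_e$, with equality if $\mathcal G^x=\mathcal G^y$. Summing over all pairs proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
We show by induction on $|V|$ that, for any sizes, some 2-recursive TCM maximises $W$. This is trivial for $|V|\leq2$. Otherwise take a maximiser $\mathcal G$ and, by Lemma \ref{closed}, a closed pair $xy$ in it. By induction there is a 2-recursive maximiser $\mathcal R$ on $V'$.

Build a 2-recursive TCM $\mathcal K$ on $V$ by following the splits of $\mathcal R$ with $x$ and $y$ together in place of $v$, and separating $x$ from $y$ last. Then $xy$ is closed in $\mathcal K$, and $\mathcal K^x=\mathcal K^y=\mathcal R$. Applying Lemma \ref{merge} to $\mathcal G$ and to $\mathcal K$ gives
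\[
W(\mathcal G)\leq a_xa_yq^{a_v}+W(\mathcal R)=W(\mathcal K),
\]
so $\mathcal K$ is a maximiser. The theorem is the case in which all sizes are 1.
\end{proof}

\section{Upper and lower bounds}\label{bounds}
By Theorem \ref{equal}, it remains to estimate $f(m)=q^mH_2(m,\alpha)$, where again $q=1/\alpha$. At a split into parts of $a$ and $b$ vertices, the $ab$ crossing pairs have multiplicity 0, and a pair inside one part gains 1 from each vertex of the other. This gives the recurrence of \cite[Section 5]{PSY}: $f(0)=f(1)=0$ and, for $m\geq2$,
\begin{equation}\label{rec}
f(m)=\max\{f(a)+f(b)+abq^m\colon a+b=m,\ a,b\geq1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{numerical}]
(i) Let $\psi(n)=n^2\sum_{j\geq1}2^{j-2}q^{2^jn}$, so that
\[
\psi(1)=\tfrac12\lambda(\alpha)\qquad\text{and}\qquad2\psi(n)=n^2q^{2n}+\psi(2n).
\]
For $0<p\leq\frac14$, the sequence $(n^2p^n)_{n\geq2}$ is convex, since its second difference centred at $n\geq3$ is
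\[
p^{n-1}\big((n-1-(n+1)p)^2-2p\big)\geq p^{n-1}(1-2p)>0.
\]
As $q\leq\frac12$, this applies to each $p=q^{2^j}$, so $(\psi(n))_{n\geq2}$ is convex. Together with the AM--GM inequality, this shows that for integers $a,b\geq1$,
\[
\psi(a)+\psi(b)=\frac{a^2q^{2a}+b^2q^{2b}}2+\frac{\psi(2a)+\psi(2b)}2\geq abq^{a+b}+\psi(a+b).
\]
If $a,b$ attain the maximum in \eqref{rec}, it follows that $(f+\psi)(m)\leq(f+\psi)(a)+(f+\psi)(b)$. By induction, $f(m)+\psi(m)\leq m\psi(1)$ for all $m\geq1$, which gives (i).

(ii) For $r=3$, combine (i) with Theorem \ref{main}. For $r\geq4$ we reduce to $r=3$ as in \cite{PSY}. Group the columns by the positions and values of their entries greater than 2. On the remaining rows, each group is a simple 3-matrix avoiding $M$. Hence
\begin{align*}
\forb(m,r,M)&\leq\sum_{k=0}^m\binom mk(r-3)^{m-k}\big(2^k+(1+\lambda(2))k2^{k-1}\big)\\
&=(r-1)^m+(1+\lambda(2))m(r-1)^{m-1}.
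\end{align*}

(iii) Splitting repeatedly into equal halves in \eqref{rec} gives $f(2^k)/2^k\geq\sum_{j=1}^k2^{j-2}q^{2^j}$. Also $f$ is non-negative and superadditive, so $f(m)\geq\lfloor m/2^k\rfloor f(2^k)$, as in Fekete's lemma. Letting first $m$ and then $k$ tend to infinity yields $\liminf_{m\to\infty}f(m)/m\geq\frac12\lambda(\alpha)$.

The asymptotic formula for $r=3$ follows from (ii), (iii) and Theorem \ref{main}.
\end{proof}

\section{Further results and open questions}\label{closing}
The upper bound in Section \ref{mainproof} holds for every simple $r$-matrix with at most five patterns on each triple of rows, whether or not it avoids $M$. By Theorem \ref{equal}, this weaker condition allows no more columns than avoiding $M$ does, for any $r\geq3$.

Theorems \ref{main} and \ref{equal} reduce the exact computation of $\forb(m,r,M)$ to the recurrence \eqref{rec}. For $\alpha=2$, optimal splits in this recurrence are identified in \cite[Section 5.2]{PSY}, a result that we have neither used nor reproved. The values $r\geq4$ correspond to $\alpha\leq\frac32$, outside the range of our convexity argument.

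\begin{question}
For $1<\alpha<2$, which splits attain the maximum in \eqref{rec}, and what is the limit of $2H(m,\alpha)/(m\alpha^m)$?
\end{question}

\end{document}
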